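\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{Short oriented paths in digraphs of large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cqfd}{\hfill \rule{8pt}{9pt}}
\newcommand{\pf}{\smallskip \noindent {\em Proof.} }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\net}{\mathrm{net}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle
{\small \noindent{\bf Keywords:}
colourings, oriented paths, homomorphism duality, equivariant maps,
Poljak-R\"odl function
\newline \noindent {\em AMS Subject Classification:} 05C15, 05C20, 05C60.}
\smallskip

\begin{abstract}
Foniok, Ne\v set\v ril and Tardif proved that for every $\ell$, some oriented
path of algebraic length $\ell$ admits homomorphisms to all digraphs of
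chromatic number at least $4$, and asked whether such a path must be
exponentially long. We characterise these paths, and show that the shortest
one has $2^{\Theta(\ell/\log \ell)}$ arcs. For digraphs of chromatic number at
least $5$, we show that $O(\ell)$ arcs suffice. For digraphs whose chromatic
number exceeds a constant depending only on $\eps$, $(1+\eps)\ell$ arcs
suffice. We also prove a conjecture of the same authors on partitions of
families of paths.
\end{abstract}

\section{Introduction}
For integers $c \geq 3$ and $\ell \geq 1$, let $q_c(\ell)$ be the least number
of arcs in an oriented path of algebraic length $\ell$ which admits a
homomorphism to every digraph of chromatic number greater than $c$. The
{\em algebraic length} of a path is the least $n$ such that it maps to the
directed path with $n$ arcs. Digraphs are finite unless stated otherwise, and
colourings, distances and neighbourhoods refer to the underlying graph.

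The main theorem of Foniok, Ne\v set\v ril and Tardif \cite[Theorem 13]{FNT}
states that $q_3(\ell)$ is finite. Their path comes from a categorical product
whose order is doubly exponential in $\ell$. They ask whether exponentially
many arcs are necessary. They also ask whether a larger constant $c$ allows
``steep'' paths, with fewer than a third of their arcs reversed, and they
express doubt that it does. We know of no later work on either question. We
answer both, and prove that
$$
q_3(\ell) = 2^{\Theta(\ell/\log \ell)}, \qquad
q_c(\ell) = \Theta(\ell) \ \mbox{ for } c \geq 4, \qquad
\lim_{c \to \infty}\, \sup_{\ell}\, q_c(\ell)/\ell = 1.
$$

In Section~\ref{zigzags} we construct paths that map to many other paths at
once. In Section~\ref{three} we characterise the paths that map to all
$4$-chromatic digraphs, and prove the first estimate (Theorem~\ref{qthree}).
Sections~\ref{tools} and \ref{steep} prepare the proof of the other two
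(Theorem~\ref{qfour}), which is completed in Section~\ref{four}. One step there
borrows the idea by which Raanes \cite{raanes} recently refuted the weak
Hedetniemi conjecture. In Section~\ref{poljakrodl} we return to the questions
of \cite{FNT} related to that conjecture.

\section{Zigzags} \label{zigzags}
A walk may use arcs in either direction. Its {\em net length} $\net(P)$ is the
number of forward steps minus the number of backward steps, and $|P|$ is its
length. The vertices of a path have integer {\em levels}, which increase by one
along each arc. A {\em climb from $x$ to $y$} is a path that starts at level
$x$, ends at level $y > x$ and has all its levels in $[x,y]$. A {\em run} is a
maximal directed subpath, and its {\em span} is its interval of levels.

Let $I = [a,b]$ be an interval with integer ends, of length $|I| = b-a > 0$.
To {\em insert an $I$-zigzag} in a run whose span contains $I$, we replace the
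part of the run with span $I$ by three successive traversals of $I$. We order
intervals by length, and then by their lower ends.

\begin{lemma} \label{decomp}
Every climb $P$ is obtained from a directed path by inserting zigzags whose
intervals come in non-increasing order.
\end{lemma}

\pf Suppose that $P$ is not directed, and let $I$ be the least span of a run.
Consecutive runs have nested spans, and the spans of the first and last runs
contain those of their neighbours. Hence some run other than the first and last
has span $I$, and both neighbouring spans contain $I$. We remove this zigzag.
No span of the resulting climb precedes $I$, so we can continue inductively.
\cqfd

\smallskip
We fix such a sequence for each climb $P$, and let $m_P(I)$ be the number of
$I$-zigzags in it. Insertions replace runs by paths with the same ends and the
same range of levels. This gives the following properties.
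\begin{itemize}
\item[(Z1)] $\sum_I m_P(I)|I|$ is the number of backward arcs of $P$.
\item[(Z2)] $m_P(I)$ is at most the number of arcs of $P$ between any two
consecutive levels of $I$.
\item[(Z3)] If $m_P(I) > 0$, then some subpath of $P$ with all its levels in $I$
goes three times in succession from one end of $I$ to the other.
\end{itemize}

Let $\mu$ assign non-negative integers to the subintervals of $[0,\ell]$.
Starting with the directed path from level $0$ to level $\ell$, we treat these
intervals in decreasing order. For each $I$, in every run whose span contains
$I$, we replace the part with span $I$ by $2\mu(I)+1$ traversals of $I$. The
result is a climb $U_\mu$ from $0$ to $\ell$.

\begin{lemma} \label{univ}
\begin{itemize}
\item[(i)] Let $P$ be a climb whose range contains $[0,\ell]$, with
$m_P(I) \leq \mu(I)$ for all $I \subseteq [0,\ell]$. Then there is a
level-preserving homomorphism of $U_\mu$ to $P$. If the range of $P$ is
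$[0,\ell]$, it can be chosen to map ends to ends.
\item[(ii)] The number of arcs of $U_\mu$ between levels $x$ and $x+1$ is at
most $\sum_{\mathcal C} \prod_{I \in \mathcal C} 2\mu(I)$. Here $\mathcal C$
ranges over all chains, under inclusion, of intervals containing $[x,x+1]$,
including the empty chain.
\end{itemize}
\end{lemma}

\pf (i) We build $U_\mu$ and $P$ simultaneously, one interval $I=[a,b]$ at a
time, and maintain a homomorphism. Cut both current paths into pieces at all
vertices of level $a$ or $b$. Each piece of the first maps into a piece of the
second. Some directed pieces of the second, with span $I$, are about to be
replaced by an odd number of traversals of $I$. We keep the images of the cut
vertices. On pieces of the first path that do not map into a replaced piece, we
fold up any new zigzags and use the old map.

Consider a piece that maps into a replaced piece. If it misses level $a$ or
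level $b$, we send it into the traversal that starts at the other level at the
corresponding end. Otherwise $I \subseteq [0,\ell]$, and we claim that the piece
is directed. Indeed, the span of every run contains $[0,\ell]$ or an interval
treated earlier, so it is not properly contained in $I$. Thus the piece becomes
$2\mu(I)+1$ traversals, and these fold onto any smaller odd number of
traversals with the ends fixed. The assertion on ends is preserved throughout.

(ii) Consider the number of runs whose span contains a given interval $I$.
Treating an interval $J \supseteq I$ adds $2\mu(J)n(J)$ to it, where $n(J)$ is
the number of runs whose span contains $J$ at that time. Treating any other
interval does not increase it. Hence
$n(I) \leq 1 + \sum_{J \supsetneq I} 2\mu(J)n(J)$, and the number to be
estimated is at most $1 + \sum_{J \supseteq [x,x+1]} 2\mu(J)n(J)$. Expanding
the recursion gives (ii). \cqfd

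\smallskip
Part (i) contains the familiar fact that two climbs with the same range have a
common preimage, with ends mapped to ends (see \cite{HHMN}).

\section{Three colours} \label{three}
The {\em drift} of a closed walk $C$ is $\net(C)/|C|$. An {\em $\eps$-clock} on
a digraph is a real function $\theta$ such that
$|\theta(v)-\theta(u)-1| \leq \eps$ for every arc $(u,v)$. We use the following
form of a classic result.

\begin{lemma}[\cite{minty}] \label{clock}
If all closed walks of $G$ have drift at most $\eps$, then $G$ has an
$\eps$-clock. In particular:
\begin{itemize}
\item[(i)] if $\chi(G) > c$, then some closed walk has drift greater than
$1-2/c$;
\item[(ii)] if all walks of length $L$ have net length at most $M$, then $G$
has an $M/L$-clock.
\end{itemize}
\end{lemma}

\pf Let $\theta(v)$ be the maximum of $\net(P) - \eps|P|$ over all walks $P$
ending at $v$. This is finite and is an $\eps$-clock. If $\eps = 1-2/c$, then
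$\lfloor c\theta/2 \rfloor \bmod c$ is a proper colouring, which gives (i).
For (ii), go $L$ times around a closed walk $C$, and cut the result into $|C|$
walks of length $L$. \cqfd

\smallskip
Although cycles are $3$-colourable, they are the only obstacle to mapping a
path into all $4$-chromatic digraphs. The proof combines two known facts. The
winding number of a $3$-colouring is invariant under recolouring (see
\cite{CHJ}), and homomorphisms to a dual can be transformed into one another
(see \cite{LLT}).

\begin{theorem} \label{char}
A path $Q$ admits homomorphisms to all digraphs of chromatic number at least
$4$ if and only if it admits homomorphisms to all oriented cycles of drift
greater than $1/3$.
\end{theorem}

\pf Sufficiency follows from Lemma~\ref{clock}. For necessity we may assume
that $Q$ has algebraic length at least $3$, since a cycle of positive drift has
two consecutive forward arcs. Let $0,\ldots,m$ be the vertices of $Q$, in order.
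Let $D$ be the digraph whose vertices are the sets $S \subseteq \{0,\ldots,m\}$
with $0 \in S$ and $m \notin S$, and in which $(S,S')$ is an arc when
$$
i \in S \Rightarrow i+1 \in S' \ \mbox{ for all } (i,i+1) \in A(Q), \qquad
i \in S' \Rightarrow i+1 \in S \ \mbox{ for all } (i+1,i) \in A(Q).
$$
A homomorphism $\phi$ of $Q$ to $D$ would satisfy $i \in \phi(i)$ for all $i$,
so there is none. Hence $D$ has a proper colouring by $\Z_3$. Moreover, every
digraph $G$ to which $Q$ does not map admits a homomorphism to $D$: send $v$ to
the set of $i$ such that the subpath $0,\ldots,i$ maps to $G$ with
$i \mapsto v$.

Any two homomorphisms $f,g$ of a digraph to $D$ are connected by a sequence of
homomorphisms that changes one vertex at a time. Indeed, the pointwise union of
$f$ and $g$ is a homomorphism, so we may assume that $f \subseteq g$. Each map
$f_j(v) = f(v) \cup (g(v) \cap [j,m])$ is a homomorphism. No implication above
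mentions $j$ twice, so any map agreeing at each vertex with $f_j$ or $f_{j+1}$
is a homomorphism too. In particular all arcs of $D$ lie in one component.

Give each step of a walk in $D$ the weight $\pm 1$ that is congruent to the
change of colour, and let $\omega$ denote the total weight. Changing the image
of one vertex of a cycle does not change $\omega$, because the two steps at that
vertex have a total weight in $\{-2,0,2\}$ that is determined modulo $3$. So all
homomorphisms of a given oriented cycle to $D$ have the same weight.

A closed walk of net length $0$ splits into two climbs between a lowest and a
highest vertex. By Lemma~\ref{univ}, some climb $U$ maps to both, ends to ends.
Consider the cycle formed by two copies of $U$. Mapping the copies to different
climbs gives the weight of our closed walk, and mapping them to the same climb
gives $0$. So closed walks of net length $0$ have weight $0$.

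Let $C_0$ consist of $m+1$ forward arcs, each followed by a backward arc, and
one more forward arc. A walk of length $m$ in $C_0$ sees at most three levels,
so $Q$ does not map to $C_0$, and $C_0$ maps to $D$. Its weight is an odd
multiple of $3$, and its net length is $1$. Now let $C$ be a cycle to which $Q$
does not map. Then $C$ maps to $D$. Joining it to $\net(C)$ reversed copies of
$C_0$ gives a closed walk of net length $0$, so
$\omega(C) = \net(C)\,\omega(C_0)$. Therefore $|C| \geq 3|\net(C)|$. \cqfd

\begin{theorem} \label{qthree}
$q_3(\ell) = 2^{\Theta(\ell/\log \ell)}$.
\end{theorem}

\pf {\em Lower bound.} Let $Q$ have algebraic length $\ell$ and map to all
digraphs of chromatic number at least $4$. Passing to a subpath, we may assume
that $Q$ is a climb from $0$ to $\ell$. For $0<a<b<\ell$, call $[a,b]$
{\em respected} if $Q$ maps to the climb that rises from $0$ to $b$, falls to
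$a$, and rises to $\ell$. In that case every subpath of $Q$ joining a level
below $a$ to a level above $b$ contains three arc-disjoint subpaths joining
levels $a$ and $b$. Hence $t$ respected intervals with a common centre force
$|Q| \geq 3^t$.

Put $k = \lceil \log_2 \ell \rceil$ and $d = \lfloor (\ell-1)/(3k+2) \rfloor$.
Suppose that for each centre $x$ with $d<x<\ell-d$, at most $d/2$ of the
intervals $[x-s,x+s]$, $1 \leq s \leq d$, are respected. Choose
$s_1,\ldots,s_k$ independently and uniformly in $\{1,\ldots,d\}$. In a two-way
infinite directed path insert, for each integer $i$, a zigzag with centre $3di$
and length $2s_{i \bmod k}$. The result covers a cycle of net length $3dk$ and
drift at least $3/7$. By Theorem~\ref{char}, $Q$ maps to this cycle, and hence
to the infinite path.

Translate the levels so that this homomorphism preserves them. The centres of
$k$ consecutive zigzags then lie in $(d,d+3dk]$. All $k$ intervals are
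respected, as we see by folding up the other zigzags. For a given translation
this has probability at most $2^{-k}$, and there are only $3dk<\ell \leq 2^k$
translations modulo the period. This contradiction shows that
$|Q| \geq 3^{d/2}$.

\smallskip
{\em Upper bound.} Let $\ell$ be large, $t = \frac12 \log_2 \ell$ and
$\Delta = \lceil 2\ell/t \rceil$. For $I \subseteq [0,\ell]$ take independent
non-negative integer random variables $\xi_I$ with
$\Pr(\xi_I \geq j) = 2^{-j}$, and put
$$
\mu(I) = \lfloor (\xi_I+1)\Delta/|I| \rfloor .
$$
A {\em demand} is a function $e$ from the subintervals of $[0,2\ell]$ to the
non-negative integers, with sum at most $t$. It is {\em met at}
$x \in \{0,\ldots,\ell\}$ if $\xi_I \geq e(I+x)$ for all $I \subseteq [0,\ell]$.
This has probability at least $2^{-t} = \ell^{-1/2}$. As $e$ has at most $t$
non-zero values, we can greedily choose $\ell/t^2$ values of $x$ for which these
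events involve disjoint sets of variables. So $e$ is met nowhere with
probability at most $\exp(-\ell^{1/2}/t^2)$. There are at most $(2\ell+1)^{2t}$
demands, so with probability $1-o(1)$ all of them are met somewhere.

Suppose that this happens, and let $\chi(G) \geq 4$. By Lemma~\ref{clock} and
averaging, $G$ has a walk of length $6\ell$ with fewer than $2\ell$ backward
steps. It contains a climb $P$ from $0$ to $2\ell$. By (Z1),
$e(I) = \lfloor m_P(I)|I|/\Delta \rfloor$ is a demand. If it is met at $x$, then
$\mu(I) \geq m_P(I+x)$ for all $I$. By Lemma~\ref{univ}, $U_\mu$ maps to $P$,
and hence to $G$.

It remains to show that the expectation of $|U_\mu|$ is $\ell\, 2^{O(\Delta)}$,
since Markov's inequality then finishes the proof. Writing $u = |I|/\Delta$, we
have
$$
\mathbb{E}\,\mu(I) \leq \frac1u \sum_{j \geq u} j2^{-j}
\leq \frac{9}{u}\, 2^{-u/2}.
$$
Let $0 = d_0 < d_1 < \cdots < d_p$, and put $\eta_i = 2^{-d_i/4\Delta}$. The
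number of chains of intervals with lengths $d_1,\ldots,d_p$ that contain a given
unit interval is at most
$$
\prod_i (d_i-d_{i-1}+1)
\leq \prod_i \eta_i^{-1} \exp\big(\eta_i(d_i-d_{i-1})\big)
\leq \exp(6\Delta) \prod_i \eta_i^{-1},
$$
since $\int_0^\infty 2^{-y/4\Delta}\,dy < 6\Delta$. By independence and
Lemma~\ref{univ}(ii),
\begin{eqnarray*}
\mathbb{E}\,|U_\mu| & \leq & \ell \exp(6\Delta) \prod_{d \geq 1}
\Big(1+\frac{18\Delta}{d}\,2^{-d/4\Delta}\Big) \\
& \leq & \ell \exp\Big(6\Delta + \Delta \int_0^\infty
\ln\Big(1+\frac{18}{u}\,2^{-u/4}\Big)\,du\Big).
\end{eqnarray*}
The integral converges. \cqfd

\section{Clocks, layers and spheres} \label{tools}
We now collect three tools. The first explains the role of the fourth colour.
It uses a sparse set of markers, as is common in topological dynamics (see
\cite{lind}), together with a form of the Hopf map.

\begin{lemma} \label{hopf}
There is a constant $C_0$ with the following property. If $V(G)$ is the union of
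sets $A_1,\ldots,A_k$ whose $s$-neighbourhoods have $1/s$-clocks, and
$s \geq C_0k$, then $\chi(G) \leq 4$.
\end{lemma}

\pf Let $\theta_1,\ldots,\theta_k$ be the clocks. Along a walk of length at most
$s$ in its domain, $\theta_i$ changes by the net length, up to an error of $1$.
Let $t$ be a large integer constant, let $C_0$ be large in terms of $t$, and put
$p = 8kt$. Let $U$ be the set of vertices $v$ such that, for some $i$, $v$ is
within distance $s/2$ of $A_i$ and $\theta_i(v)$ is within $1$ of $p\Z$. Let
$B_1$ be the $t$-neighbourhood of $U$, and $B_2 = V(G) \setminus U$.

Consider a walk of length at most $s/4$ starting at $v$. If its net length
exceeds $p$, then it meets $U$, as we see from $\theta_i$ where $v \in A_i$.
Suppose instead that it lies in $B_1$. Each of its vertices is within distance
$t$ of a vertex put in $U$ by some $i$. The whole walk then lies in the domain
of $\theta_i$, and the level of that vertex, measured from $v$, is within $t+2$
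of $p\Z-\theta_i(v)$. So the levels take at most $k(2t+5)<p$ values modulo $p$,
and the net length is less than $p$. By Lemma~\ref{clock}, $B_1$ and $B_2$ have
$\eps$-clocks $\alpha_1$ and $\alpha_2$, where $\eps = 64t/C_0$.

Put $\beta(v) = \frac{\pi}{2}\min\{1, \mathrm{dist}(v,U)/t\}$, and define a
point of $S^3 \subset \mathbb{C}^2$ by
$$
z(v) = \big(\cos\beta(v) \exp(\im\pi\alpha_1(v)/2),\
\sin\beta(v) \exp(\im\pi\alpha_2(v)/2)\big).
$$
A coordinate is read as $0$ where its clock is undefined. For every arc $(u,v)$
we have $|z(v)-\im z(u)| = O(\eps+1/t)$. The map
$F(z_1,z_2) = (z_1^2-\bar z_2^2,\, 2\,\mathrm{Re}(z_1z_2))$ sends $S^3$ to the
unit sphere of $\mathbb{C} \times \mathbb{R}$, and $F(\im z) = -F(z)$. With
suitable constants we therefore have $|F(z(u))+F(z(v))|<2/3$ on every arc.
Colour $v$ by a vertex nearest to $F(z(v))$ of a fixed inscribed regular
tetrahedron. The inner product of $F(z(v))$ with this vertex is at least $1/3$,
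so the colouring is proper. \cqfd

\smallskip
The second tool adapts the colour reduction of Cole and Vishkin \cite{CV}. Let
$f$ be a non-negative integer function on a locally finite graph, and let
$B(x,\rho)$ denote the ball of radius $\rho$ about $x$. The {\em layers} of $f$
are the sets
$$
\Lambda_c(f,\rho) = \{x : \min_{B(x,\rho)} f \leq c \leq \max_{B(x,\rho)} f\}.
$$
A {\em block} is an interval $[2^ze,2^z(e+1))$ with integers $z,e \geq 0$. Let
$\partial_\rho f(x)$ be the least $z$ such that $f$ maps $B(x,\rho)$ into one
block of length $2^z$. For $u \in B(x,\rho_0)$ and $\rho_0 \leq \rho$, the
definitions give the following.
\begin{itemize}
\item[(L1)] If $\partial_\rho f(u) \leq z$, then $f$ maps $B(x,\rho-\rho_0)$
into one block of length $2^z$.
\item[(L2)] If $\partial_\rho f(u) \geq z \geq 1$, then
$x \in \Lambda_c(f,\rho+\rho_0)$, where $c$ is one of the two ends of the block
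of length $2^{z-1}$ that contains $f(x)$.
\end{itemize}

\begin{lemma} \label{dyadic}
If $f \leq m$ and $s \geq 1$, then the vertex set is the union of
$O(\log\log m)$ sets, each invariant under all automorphisms preserving $f$, with
the following property. Each set is a union of parts at pairwise distances
greater than $3s$, and each part lies in one layer $\Lambda_c(f,9s)$.
\end{lemma}

\pf Split a layer $\Lambda_z(\partial_{\rho+3s}f,\rho)$ according to the block
of length $2^z$ that contains $f(x)$. By (L1), the parts are at pairwise
distances greater than $3s$. By (L2), each part lies in the union of three
layers $\Lambda_c(f,2\rho+3s)$, where $c$ is the lower end, the middle or the
upper end of its block. (If $z=0$, one layer suffices.) Thus the layer is a
union of three sets, each made of separated parts that lie in single layers of
$f$.

Put $f' = \partial_{6s}f$ and $f'' = \partial_{3s}f'$. The function $f''$ takes
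$O(\log\log m)$ values. Apply the above to $f'$ with $\rho=0$, and then to $f$
with $\rho=3s$. This covers each level set of $f''$ by nine sets as required.
\cqfd

\smallskip
The third tool is a quantitative version of a construction of Conner and Floyd
\cite{CF}. We use the theorem of Chambers, Dotterrer, Manin and Weinberger
\cite[Theorem B]{CDMW} in the following case: for $\kappa \geq 1$, a
$\kappa$-Lipschitz map $S^3 \to S^3$ of degree zero has an
$O(\kappa)$-Lipschitz homotopy $S^3 \times [0,1] \to S^3$ to a constant map.

\begin{lemma} \label{degree}
Let $a,b$ be distinct primes, and let
$\gamma(z_1,z_2) = (\exp(2\pi\im/a)z_1,\, \exp(2\pi\im/b)z_2)$. There is a
$2^{O(ab)}$-Lipschitz map $\Phi: S^3 \times [0,1] \to S^3$ such that
$\Phi(\cdot,0)$ commutes with $\gamma$, and $\Phi$ is constant on
$S^3 \times [1/2,1]$.
\end{lemma}

\pf Choose $0<A<ab$ such that $a$ divides $A$ and $b$ divides $A+1$. Put
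$$
F(z_1,z_2) = \big(z_1(z_1^A-0.9^A),\ z_2(\bar z_2^{A+1}-0.9^{A+1})\big).
$$
This map commutes with $\gamma$. On $S^3$, one of $|z_1|,|z_2|$ lies in
$[0.1,0.8] \cup [0.95,1]$, so $|F| \geq 2^{-O(ab)}$ there. The zeros of $F$ in
the unit ball are the origin and $A$ points $(z_1,0)$, all of index $1$, and
$A+1$ points $(0,z_2)$ of index $-1$. So $F/|F|$ is a $2^{O(ab)}$-Lipschitz map
of degree zero. Apply the theorem quoted above, and run the homotopy at double
speed. \cqfd

\section{Steep walks} \label{steep}
We now define walks that go backwards only inside sparse zones of levels, on a
sequence of scales. Fix a large integer $R_0$, and put $H_0=1$ and
$s_j = 4^{R_j^2}$ for all $j$. For $j \geq 1$, choose primes
$s_{j-1}^2 \leq a_j < b_j \leq 4s_{j-1}^2$, and put
$$
r_j = R_{j-1}^5, \qquad n_j = (a_jb_j)^{r_j}, \qquad
w_j = 12s_{j-1}^2b_j^{r_j},
$$
$$
H_j = n_jH_{j-1}, \qquad W_j = w_jH_{j-1}, \qquad R_j = H_j^2.
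$$
Then
\begin{equation} \label{sizes}
\log R_j = O(R_{j-1}^7), \qquad W_j/H_j \leq \exp(-R_{j-1}^7).
\end{equation}
Implied constants are absolute, and all inequalities between the parameters
hold once $R_0$ is large enough.

Let $X$ be the infinite digraph on $V(G) \times \Z$ with the arcs
$((u,z),(v,z+1))$ for $(u,v) \in A(G)$. We call its vertices {\em points}. We
write $\lambda(x)$ for the level $z$ of $x = (v,z)$, $d$ for the distance in
$X$, and $\tau$ for the automorphism that raises levels by one. A set or
function is {\em $p$-periodic} if it is invariant under $\tau^p$.

A {\em $0$-step} is a forward step in $X$. Let $j \geq 1$. The {\em $j$-zones}
are the intervals $[eH_j-W_j,eH_j]$, $e \in \Z$. At scale $j$, a {\em segment}
is a walk of length at most $R_{j-1}$. An {\em ascent} is a concatenation of
segments of positive net length. A {\em descent} is a concatenation of segments
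of which all but at most one have negative net length.

A {\em crossing} of a $j$-zone is a walk from its lower end to its upper end
that consists alternately of ascents and descents, beginning and ending with an
ascent. We require that there are at most $42s_{j-1}$ descents, and that each
goes from a level within $R_{j-1}$ of the upper end to a level within $R_{j-1}$
of the lower end. A {\em $j$-step} starts at a level in $H_j\Z$ and consists of
$n_j-w_j$ consecutive $(j-1)$-steps followed by a crossing. It has net length
$H_j$ and length at most $R_j/4$. A {\em $j$-chain} is the sequence of end
points of consecutive $j$-steps.

\begin{theorem} \label{dichotomy}
For every large $R_0$ there is an integer $N$ such that every digraph $G$
satisfies one of the following.
\begin{itemize}
\item[(i)] There are $j$-steps in $X$ for every $j$.
\item[(ii)] $V(G)$ is the union of at most $(\log R_0)^2+1$ sets whose
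$R_0/4$-neighbourhoods contain no directed walk of length $N$.
\end{itemize}
\end{theorem}

Let $X_j$ be the set of middle terms of sequences of $2W_{j+1}+1$ points with
strictly increasing levels and consecutive distances at most $R_j$. Let $M_j$ be
the graph on $X_j$ that joins points at distance at most $R_j$. Both are
invariant under $\tau$. A subset of $X_j$ is {\em $j$-thin} if its
$s_j$-neighbourhood in $M_j$ contains no $j$-chain with $n_{j+1}^3$ steps. We
will prove the following statement by downward induction.
\begin{itemize}
\item[$(S_j)$] $X_j$ is the union of at most $(\log R_j)^2$ sets that are
$H_j$-periodic and $j$-thin.
\end{itemize}

In the next two lemmas $j \geq 1$ is fixed. We omit the subscript $j$ from the
parameters, and write $R',s',H'$ for $R_{j-1},s_{j-1},H_{j-1}$. Balls and layers
are taken in $M_{j-1}$. Put
$$
\rho = 21s', \qquad \delta = \rho R', \qquad m = R^8 .
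$$
By (\ref{sizes}), both $n_{j+1}^3$ and $2W_{j+1}+2$ are less than $2^m$. A
{\em chart} is a $qH'$-periodic set $\Omega \subseteq X$, where
$q \in \{1,a^r,b^r\}$, that contains no $j$-chain with $2^m$ steps.

\begin{lemma} \label{sparse}
For every chart $\Omega$ there is a $qH'$-periodic function
$Y: X_{j-1} \to \{0,\ldots,2^m-1\}$ with the following property. If
$x_0,\ldots,x_{n^3}$ is a $(j-1)$-chain in $\Omega \cap X_{j-1}$, then each
layer $\Lambda_c(Y,\rho)$ contains at most $40\delta n^3/w$ of its points.
\end{lemma}

\pf For $x \in \Omega$ with $\lambda(x) \in H\Z$, let $y(x)$ be the largest
number of steps of a $j$-chain in $\Omega$ ending at $x$. Since $q$ divides $n$,
$y$ is $H$-periodic. Let $J = [H-2W/3,H-W/3]$, the middle third of a zone. For
$u \in X_{j-1}$ with $\lambda(u) \in J$, let $y(u)$ be the maximum of $y(x)$ over
the points $x \in \Omega$ of level $0$ from which some $(j-1)$-chain leads into
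$B(u,\rho)$. If there is no such point, let $y(u)=0$. Define
$$
Y(u) = \max\{y(\tau^{eqH'}u) : e \in \Z,\ \lambda(u)+eqH' \in J\}.
$$
The set is non-empty because $qH' \leq W/3$.

Call the image of the given chain under $\tau^{eqH'}$ {\em copy $e$}. Suppose
that a copy passes through a point $x^-$ of level $0$ and a point $x^+$ of level
$H$. We claim that
\begin{equation} \label{sandwich}
y(x^-) \leq y(u) < y(x^+)
\end{equation}
whenever $\lambda(u) \in J$ and $B(u,\rho)$ meets the copy. The first inequality
holds by definition. For the second, let $y(u) = y(x)$ as in the definition.
There are a $(j-1)$-chain from $x$ to a point $u_0$, and a path
$u_0,\ldots,u_p$ in $M_{j-1}$ with $p \leq 2\rho$ and $u_p$ on the copy. All
$u_i$ have their levels inside the zone. By the definition of $X_{j-1}$, each
$u_i$ has an ascent leading to it from within $R'$ of the lower end of the zone,
and an ascent leading from it to within $R'$ of the upper end.

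Follow the chain from $x$ to $u_0$. For $i=1,\ldots,p$, go up from $u_{i-1}$ to
the top of the zone and back, pass to $u_i$, and go down to the bottom of the
zone and back. Finally follow the copy from $u_p$ to $x^+$. This is a $j$-step
from $x$ to $x^+$, with $p \leq 42s'$ descents. So $y(x^+) > y(x)$, which proves
(\ref{sandwich}).

Fix $c$. Call a copy through levels $0$ and $H$ {\em high} if $y(x^-)>c$, and
{\em critical} if $y(x^-) \leq c < y(x^+)$. By (\ref{sandwich}) and the
periodicity of $y$, the copies in one residue class modulo $n/q$ have disjoint
intervals $[y(x^-),y(x^+))$. So at most $n$ copies are critical. Discard an
index $t$ if $t<n$, if $t>n^3-n$, or if the $t$-th point of a critical copy has
its level in $[0,H]$. At most $3n^2$ indices are discarded.

Let $\Sigma$ be the set of integers $z$ such that $[z-\delta,z+\delta]+eqH'
\subseteq J$ for some high copy $e$. It is a union of intervals of length at
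least $W/4$. Let $t$ be an index that was not discarded. By (\ref{sandwich}), if
$\lambda(x_t) \in \Sigma$, then $Y>c$ on $B(x_t,\rho)$. If $\lambda(x_t)$ is
farther than $2\delta$ from $\Sigma$, then $Y<c$ on $B(x_t,\rho)$, because no
copy involved is high or critical.

So $x_t \in \Lambda_c(Y,\rho)$ is possible only when $\lambda(x_t)$ is outside
$\Sigma$ and within $2\delta$ of it. An interval of length $W/4$ contains at most
$8\delta$ such integers, since at most four ends of components of $\Sigma$ lie
within $2\delta$ of it. The layer therefore contains at most
$3n^2+8\delta(4n^3/w+2) \leq 40\delta n^3/w$ points of the chain. \cqfd

\smallskip
To pass from $(S_j)$ to $(S_{j-1})$, we look at the sets containing the
translates of a point by multiples of $H'$. When these repeat with period $a^r$
or $b^r$, Lemma~\ref{sparse} applies. Otherwise we use the fact that the
equivariant obstructions to mapping into a fixed sphere can vanish for groups
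whose order is not a prime power \cite{CF,ozaydin}. Raanes \cite{raanes} used
this fact to colour products of graphs. Our use of several thresholds goes back
to Ostrand \cite{ostrand}.

\begin{lemma} \label{step}
$(S_j)$ implies $(S_{j-1})$.
\end{lemma}

\pf Let $A_1,\ldots,A_k$ be the sets given by $(S_j)$. By (\ref{sizes}),
$k = O(R'^{14})$. Let $g_i(x)$ be the distance from $x$ to $A_i$ in $M_j$, taken
to be infinite outside $X_j$. Put $\sigma = \sqrt{s} = 2^{R^2}$. For
$q \in \{a^r,b^r\}$ define
$$
g_{i,q}(x) = \max_{e \in \Z} g_i(\tau^{eqH'}x), \qquad
\pi_{i,q} = \lfloor g_{i,q}/\sigma \rfloor .
$$
The set $\{x : g_{i,q}(x) \leq s\}$ is a chart. Let $Y_{i,q}$ be its function
from Lemma~\ref{sparse}. Let $\mathcal F$ be the family of pairs
$(Y_{i,q} \circ \tau^{eH'},\, \pi_{i,q} \circ \tau^{eH'})$ with $0 \leq e<q$. It
has at most $2kb^r$ members, and $\tau^{H'}$ permutes them.

We split $X_{j-1}$ into three $H'$-periodic sets. The set $E_0$ consists of the
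points within $d$-distance $H/2$ of $X \setminus X_j$. The set $E_1$ consists of
the remaining points at which $\pi$ vanishes for some $(Y,\pi) \in \mathcal F$.
The set $E_2$ is the rest. It suffices to cover each of them by $O(\log R')$
sets that are $H'$-periodic and $(j-1)$-thin.

\smallskip
{\em The set $E_1$.} Define an $H'$-periodic function
$\phi: X_{j-1} \to \{0,\ldots,m\}$ by
$$
\phi(x) = \max\Big\{0,\ \max_{(Y,\pi) \in \mathcal F}
\big(\partial_{11s'}Y(x)-\pi(x)\big)\Big\}.
$$
We claim that $E_1 \cap \Lambda_z(\phi,9s')$ is $(j-1)$-thin for every $z$.
Suppose that $x_0,\ldots,x_{n^3}$ is a $(j-1)$-chain in its $s'$-neighbourhood.
Then every $x_t$ lies in $\Lambda_z(\phi,10s')$. The union $S$ of the balls
$B(x_t,10s')$ lies in $X_j$, and its diameter in $M_j$ is at most
$n^3+2 \leq \sigma$.

Call a pair $(Y,\pi)$ {\em active} if the minimum $p$ of $\pi$ on $S$ is at most
$m$. Then $\pi \leq p+1$ on $S$. As $(m+2)\sigma \leq s$, the corresponding
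translate of the chain lies in the chart. So the bound of Lemma~\ref{sparse}
holds for the layers of $Y$.

Each ball $B(x_t,10s')$ contains a point with $\phi \leq z$. For an active pair
we have $\partial_{11s'}Y \leq z+p+1$ at that point. By (L1), $Y(x_t)$ and
$Y(x_{t+1})$ lie in the same block of length $2^{z+p+1}$. Hence all values
$Y(x_t)$ lie in one such block.

Each ball also contains a point with $\phi \geq z$. If $z \geq 1$, then
$\partial_{11s'}Y \geq z+p$ at that point for some active pair. By (L2),
$x_t \in \Lambda_c(Y,\rho)$, where $c$ is one of the five multiples of
$2^{z+p-1}$ in the closure of the block just found. If $z=0$, take a pair with
$p=0$, which exists because $S$ meets $E_1$. Then $Y$ takes at most two values on
the chain. In both cases the chain is covered by at most $5|\mathcal F|$ layers
of active pairs. But
$$
5|\mathcal F| \cdot 40\delta/w \leq 700kR'/s' < 1,
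$$
which contradicts Lemma~\ref{sparse} and proves the claim.

A union of $(j-1)$-thin sets at pairwise distances greater than $3s'$ is
$(j-1)$-thin. So Lemma~\ref{dyadic} covers $E_1$ by
$O(\log\log m) = O(\log R')$ sets as required.

\smallskip
{\em The set $E_0$.} Let $\Omega$ be the set of points within $d$-distance $H$ of
$X \setminus X_j$. Suppose that $\Omega$ contains a $j$-chain with $2W_{j+1}+2$
steps. Replace its three middle points by a point $u \notin X_j$ within distance
$H$ of the middle one. The resulting sequence shows that $u \in X_j$, a
contradiction. So $\Omega$ is a chart with $q=1$, and it contains the
$s'$-neighbourhood of $E_0$ in $M_{j-1}$. The argument for $E_1$ now applies,
with the single pair formed by the function $Y$ of this chart and $\pi=0$.

\smallskip
{\em The set $E_2$.} Put $\nu = \lfloor \sigma/(2kn+2) \rfloor$, and consider the
thresholds $(2l-1)\nu$ for $1 \leq l \leq kn+1$. For $x \in E_2$, consider the
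$kn$ numbers $g_i(\tau^{eH'}x)$ with $1 \leq i \leq k$ and $e \in \Z_n$. Let
$S_l(x)$ be the set of pairs $(i,e)$ for which the number is below the $l$-th
threshold. Let $c_l(x)$ be the distance from that threshold to the nearest of
the numbers, divided by $\nu$ and truncated at $1$. For every $x$, some $c_l(x)$
equals $1$. Along an edge of $M_j$, $c_l$ changes by at most $1/\nu$, and $S_l$
does not change if $c_l$ is positive at both ends.

For some $i$ we have $g_i(x)=0$, and so $(i,0) \in S_l(x)$. If $S_l(x)$ were
invariant under $e \mapsto e+q$ with $q \in \{a^r,b^r\}$, we would get
$\pi_{i,q}(x)=0$, which is false in $E_2$. So the least period of $S_l(x)$ is a
multiple of $ab$. By choosing one set in each orbit of the shift, we obtain
labels $t_l(x) \in \Z_{ab}$ that depend only on $S_l(x)$ and satisfy
$t_l(\tau^{H'}x) = t_l(x)+1$.

With $\Phi$ and $\gamma$ from Lemma~\ref{degree}, we define $\psi_l(x) \in S^3$
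whenever one of $c_1(x),\ldots,c_l(x)$ equals $1$, by
$$
\psi_l(x) = \gamma^{t_l(x)}\,
\Phi\big(\gamma^{-t_l(x)}\psi_{l-1}(x),\, c_l(x)\big).
$$
If $\psi_{l-1}(x)$ is undefined, then $c_l(x)=1$ and the first argument is
irrelevant. If $c_l(x)=0$, then the label is irrelevant. By induction,
$\psi_l(\tau^{H'}x) = \gamma\psi_l(x)$.

Let $\eps_l$ be the largest change of $\psi_l$ along an edge of $M_j$ within its
domain. At the two ends of an edge we may use the same label. If $c_l=1$ at one
end, then the two values are equal. Otherwise $\psi_{l-1}$ is defined at both
ends. Hence $\eps_l \leq 2^{O(ab)}(\eps_{l-1}+1/\nu)$, with $\eps_0=0$. The map
$\psi = \psi_{kn+1}$ is defined on all of $E_2$, and changes along edges by at
most $2^{O(abkn)}/\nu \leq 1/4$, since $\sigma \geq 2^{n^4}$.

Write $\psi = (\psi^{a},\psi^{b})$ for the two coordinates, and for
$p \in \{a,b\}$ put
$$
\omega_p(x) = \psi^{p}(x) \exp\big(-2\pi\im\lambda(x)/(pH')\big).
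$$
These functions are $H'$-periodic. The eight sets
$\{x \in E_2 : \mathrm{Re}(\zeta\omega_p(x)) \geq 1/2\}$, where $\zeta^4=1$, cover
$E_2$. Suppose that $x_0,\ldots,x_{p-1}$ is a $(j-1)$-chain, and that each $x_t$
is within distance $s'$ in $M_{j-1}$ of a point $u_t$ of one of these sets. Then
$d(u_t,u_0) \leq (p+2s')R' \leq R$, so $|\psi(u_t)-\psi(u_0)| \leq 1/4$. Hence
$\omega_p(u_t)$ is within $1/4+2\pi s'R'/p<1/2$ of
$$
\psi^{p}(u_0) \exp\big(-2\pi\im\lambda(x_0)/(pH')\big) \exp(-2\pi\im t/p).
$$
These $p$ numbers sum to zero, a contradiction. So the eight sets are
$(j-1)$-thin. \cqfd

\smallskip \noindent {\em Proof of Theorem~\ref{dichotomy}.}
If there is no $j$-step, then $(S_j)$ holds with a single set. By
Lemma~\ref{step}, $(S_0)$ holds. Its sets, and $X \setminus X_0$, are invariant
under $\tau$, so they correspond to sets that cover $V(G)$. Put
$N = n_1^3+2W_1+2R_0$, and lift a directed walk of length $N$ to $X$. Its middle
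$n_1^3+1$ points lie in $X_0$ and form a $0$-chain. So the walk cannot stay within
distance $R_0/4$ of a $0$-thin set. Moreover, any point $u$ within distance
$R_0/4$ of the middle of the walk lies in $X_0$: join $u$ to the points about
$R_0/2$ steps before and after the middle. So the walk cannot stay within
distance $R_0/4$ of $X \setminus X_0$ either. \cqfd

\section{Four colours} \label{four}
It remains to replace the walks of Theorem~\ref{dichotomy}(i), which depend on
$G$, by a single path. Let $G^{(L)}$ be the digraph on $V(G)$ that has an arc
$(u,v)$ whenever $G$ has a walk from $u$ to $v$ of length at most $L$ and net
length $1$. Thus $G^{(1)} = G$.

\begin{lemma} \label{cost}
Let $\eps>0$, and let $R_0$ be large in terms of $\eps$. For all $L$ and $\ell$
there is a climb from $0$ to $\ell$, with at most $C_L(1+\eps)\ell$ arcs, that
maps to every digraph $G$ for which $G^{(L)}$ satisfies
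Theorem~\ref{dichotomy}(i). Here $C_L$ does not depend on $\ell$, and $C_1=1$.
\end{lemma}

\pf Let $j_0$ be least with $R_{j_0} \geq L$. Choose $j_1>j_0$ with
$H_{j_1} \geq \ell$. Take a $j_1$-step for $G^{(L)}$ starting at level $0$, and
expand its arcs into walks of $G$. The result contains a climb $P$ from $0$ to
$\ell$. We bound $m_P$ independently of $G$.

For $j>j_0$, an expanded segment at scale $j$ has length at most
$\beta_j = R_{j-1}^2$. Within an ascent the level never falls by more than
$3\beta_j$, and within a descent it never rises by more than $3\beta_j$. Each of
them visits a given level $O(\beta_j^2)$ times. A crossing of a $j$-zone stays
within $5\beta_j$ of the zone.

We consider only the zones $[eH_j-W_j,eH_j]$ with $e \geq 1$. The {\em rank} of
$I \subseteq [0,\ell]$ is the largest $j>j_0$ such that $I$ comes within
$5\beta_j$ of a $j$-zone. It is $j_0$ if there is no such $j$. If $I$ has rank
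$j$, then the visits of $P$ to $I$ avoid all crossings at larger scales. So they
take place in $j$-steps, which occupy distinct intervals $[eH_j,(e+1)H_j]$.
Suppose that $m_P(I)>0$.

If $I$ has rank $j_0$, then the steps concerned have bounded length and positive
net length. By (Z2) and (Z3), both $|I|$ and $m_P(I)$ are bounded in terms of $L$
and $R_0$. For $L=1$ these steps are forward arcs, and this case does not occur.

If $I$ has rank $j>j_0$, then $m_P(I) = O(s_{j-1}\beta_j^2)$ by (Z2). Suppose
that $|I|>3\beta_j$. The subpath given by (Z3) visits the top of $I$ between two
visits to the bottom of $I$. If this happens in a maximal ascent, then the ascent
ends inside the subpath, within $3\beta_j$ of the top of $I$. If it happens in a
descent, then the descent begins inside the subpath, again within $3\beta_j$ of
the top of $I$. Either way, the top of $I$ is within $4\beta_j$ of the upper end
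of a $j$-zone. Similarly, the bottom of $I$ is within $4\beta_j$ of the lower end
of a $j$-zone. The two zones coincide, because consecutive $j$-steps never fall
by more than $W_j+10\beta_j$.

Let $\mu(I)$ be the bound just obtained for each interval that has not been
excluded, and let $\mu(I)=0$ otherwise. By Lemma~\ref{univ}, $U_\mu$ maps to $P$,
and it has at most $\prod_{I \supseteq [x,x+1]} (1+2\mu(I))$ arcs between levels
$x$ and $x+1$. The intervals of rank $j_0$ contribute a factor at most $C_L$ to
this product, with $C_1=1$. The intervals of rank $j>j_0$ contribute only when
$x$ is within $8\beta_j$ of a $j$-zone. Their factor is then
$$
\exp\big(O(\beta_j^2 \log(s_{j-1}\beta_j^2))\big) = \exp(O(R_{j-1}^6)),
$$
and this bound also absorbs the factors from the ranks between $j_0$ and $j$. At
most $4\ell W_j/H_j$ levels $x \leq \ell$ are that close to a $j$-zone. By
(\ref{sizes}),
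$$
|U_\mu| \leq C_L\,\ell\,\Big(1+\sum_{j \geq 1}
4\exp\big(O(R_{j-1}^6)-R_{j-1}^7\big)\Big) \leq C_L(1+\eps)\ell .
$$
\cqfd

\smallskip
We can now prove the second main result.

\begin{theorem} \label{qfour}
\begin{itemize}
\item[(i)] For every $\eps>0$ there is a $c$ such that
$q_c(\ell) \leq (1+\eps)\ell$ for all $\ell$.
\item[(ii)] $q_c(\ell) = \Theta(\ell)$ for every $c \geq 4$.
\end{itemize}
\end{theorem}

\pf Fix a large $R_0$, take $N$ from Theorem~\ref{dichotomy}, and put
$k = \lfloor (\log R_0)^2 \rfloor+1$.

(i) A digraph with no directed walk of length $N$ is $N$-colourable. So a digraph
with $\chi(G)>kN$ satisfies Theorem~\ref{dichotomy}(i), and Lemma~\ref{cost}
applies with $L=1$.

(ii) Since $\ell \leq q_c(\ell) \leq q_4(\ell)$, it suffices to bound $q_4$. Put
$L = NR_0$ and $s = \lfloor R_0/4 \rfloor$. We may assume that $s \geq C_0k$.
Suppose that $G^{(L)}$ satisfies Theorem~\ref{dichotomy}(ii), with sets $A_i$.
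The $s$-neighbourhood of $A_i$ in $G$ is contained in its $s$-neighbourhood in
$G^{(L)}$. It contains no walk of $G$ of length $L$ and net length at least $N$,
because the first visits of such a walk to successive levels form a directed walk
in $G^{(L)}$. By Lemma~\ref{clock} it has a $1/s$-clock, and Lemma~\ref{hopf}
gives $\chi(G) \leq 4$. Therefore, if $\chi(G) \geq 5$, then $G^{(L)}$ satisfies
Theorem~\ref{dichotomy}(i), and Lemma~\ref{cost} applies. \cqfd

\section{Steep paths and the Poljak-R\"odl function} \label{poljakrodl}
Let $\mathcal P_{3k,k-1}$ be the family of paths with $3k$ arcs of which at most
$k-1$ are backward. Let $D(P)$ be the dual of a path $P$, for instance the
digraph constructed in the proof of Theorem~\ref{char}. The study of
$\chi(D(P))$ goes back to Ne\v set\v ril and Tardif \cite{NT}. In \cite{FNT} the
function
$$
h(k) = \min\{\chi(D(P)) : P \in \mathcal P_{3k,k-1}\}
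$$
is introduced. If it were unbounded, then the products of these duals would show
that the multifactor Poljak-R\"odl function for digraphs is bounded. That
conclusion now follows from \cite{raanes}, but the hypothesis is false.

\begin{corollary}
The function $h$ is bounded, and $h(k) \geq 4$ for all large $k$.
\end{corollary}

\pf Apply the proof of Theorem~\ref{qfour}(i) with $\eps = 1/2$ and $\ell = 3k$.
It gives a climb with at most $3k/4$ backward arcs. Its first $3k$ arcs form a
path $P \in \mathcal P_{3k,k-1}$ that maps to all digraphs of chromatic number
greater than $c$. As $P$ does not map to $D(P)$, we have $h(k) \leq c$. If
$h(k) \leq 3$, then some member of $\mathcal P_{3k,k-1}$ maps to all digraphs of
chromatic number at least $4$. Hence $q_3(k+2) \leq 3k$, which fails for large $k$
by Theorem~\ref{qthree}. \cqfd

\smallskip
Conjecture 15 of \cite{FNT} asserts that the following theorem holds with some
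constant in place of $6$. It is derived there from the weak Hedetniemi
conjecture, and also from the boundedness of $h$. The second derivation now
applies, but a direct argument gives a much smaller constant.

\begin{theorem}
For every $k$ and every partition of $\mathcal P_{3k,k-1}$ into two classes, one
class has the following property: every digraph of chromatic number at least $6$
receives a homomorphism from some member of that class.
\end{theorem}

\pf Otherwise there are digraphs $G_1,G_2$ of chromatic number at least $6$ such
that no member of the $i$-th class maps to $G_i$. Then no member of
$\mathcal P_{3k,k-1}$ maps to the categorical product $G_1 \times G_2$.

By Lemma~\ref{clock}, $G_i$ has a closed walk $C_i$ of drift greater than $3/5$.
Let $f_i(e)$ be the signed number of times that $C_i$ uses the arc $e$. This is a
circulation. The function $f(e_1,e_2) = f_1(e_1)f_2(e_2)$ is a circulation on
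$G_1 \times G_2$, since both its inflow and its outflow at a vertex factor into
those of $f_1$ and $f_2$. It satisfies $\sum f > \frac{9}{25}\sum |f|$.
Decompose $f$ into cycles whose directions agree with its signs. One of them has
drift greater than $9/25>1/3$. By averaging, some $3k$ consecutive steps around
this cycle include at most $k-1$ backward steps, a contradiction. \cqfd

\smallskip
We have not determined the constant in the exponent of Theorem~\ref{qthree}, and
the constants in Theorem~\ref{qfour} are very large. In particular, the maximum
value of $h$ remains unknown.

\end{document}
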